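\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{theoremnon}{Main Theorem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\theta}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title{Quadratic Points on Modular Curves without a Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozman and Siksek found the quadratic points on the fifteen non-hyperelliptic
curves $X_0(N)$ of genus $3$, $4$ or $5$ whose Jacobians have rank $0$, using
machine computation in the Jacobians and a Mordell--Weil sieve. We give a proof
that can be checked by hand from standard tables. For eleven levels it comes down
to intersecting a few lines and conics in the plane. The other four levels are
settled by quotients of genus $1$ and $2$.
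\end{abstract}

\maketitle

\section{Introduction}

The quadratic points on the curves $X_1(N)$ are understood through the work of
Kenku and Momose \cite{KM} and Kamienny \cite{Kam}. For $X_0(N)$, Mazur
\cite{Maz} and Kenku \cite{Ken} found all rational points, while quadratic points
have been classified level by level. Bruin and Najman \cite{BN} treated the
hyperelliptic curves with Jacobian of rank $0$. Ozman and Siksek \cite{OS} then
treated the non-hyperelliptic curves of genus at most $5$ with Jacobian of rank
$0$, whose levels are
\begin{equation}\label{eqn:levels}
34,\ 38,\ 42,\ 44,\ 45,\ 51,\ 52,\ 54,\ 55,\ 56,\ 63,\ 64,\ 72,\ 75,\ 81.
\end{equation}
Further levels appear in \cite{Box,NV,AKM,NN}, sometimes as consequences of
\cite{OS}. This paper gives a new proof of the main theorem of \cite{OS}. By a
\emph{pair} we mean a point $P$ with $[\Q(P):\Q]=2$ together with its conjugate
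$P^\sigma$.

\begin{theoremnon}[Ozman--Siksek]
Let $N$ belong to \eqref{eqn:levels}. Table~\ref{tab:points} lists all
non-cuspidal pairs of quadratic points on $X_0(N)$, with their fields of
definition and $j$-invariants.
\end{theoremnon}

The cuspidal pairs are classical. There are two over $\Q(\sqrt{-3})$ for $N=45$,
$63$, $81$, four over $\Q(\sqrt{-3})$ for $N=54$, $72$, two over $\Q(\sqrt{-1})$
for $N=64$, and no others. Our models differ from those of \cite{OS}, but the
points are the same. (In the preprint of \cite{OS}, the table for $N=75$ repeats
the model for $N=63$, and has $-12288000$ in place of $-32768$.)

\subsection*{The Approach through the Jacobian}
The proof in \cite{OS} computes the rational cuspidal subgroup, bounds its index
in $J_0(N)(\Q)$ by comparing group extensions modulo several primes, and sieves
the symmetric square of the curve. For $N=42$ and $72$ the sieve leaves classes
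that need a further argument. The same method, with faster algorithms, is the
``rank $0$ method'' of \cite{AKM}. It also gives information on $J_0(N)(\Q)$,
which we neither need nor recover.

\subsection*{Our Approach}
Eleven of the curves carry a function $t$ and two genus $1$ quotients
$y^2=f_1(t)$ and $y^2=f_2(t)$, each with at most six rational points. Let $P$ be a
quadratic point. If $t(P)$ is rational, then $P$ maps to a rational point on a
double cover of the $t$-line. Otherwise $t(P)$ has a minimal polynomial
$t^2+at+b$, and each $f_i$ confines $(a,b)$ to at most three lines or conics. We
intersect these. The levels $52$, $63$, $75$, $81$ need short separate arguments,
which again study the image of $P+P^\sigma$ on a small quotient.

The idea of comparing two elliptic quotients is Mordell's \cite{Mor}. He used it
to reprove Aigner's theorem \cite{Aig} on the Fermat quartic, which is the case
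$N=64$, and Gonz\'alez-Jim\'enez \cite{GJ} has developed it over number fields.
Lemma~\ref{lem:key} is a version for quartics of the chord argument found there
and in \cite[Section 2]{DFK}. The models of Section~\ref{sec:models} are of the
kind used by Gonz\'alez and Lario \cite{GL}; see also \cite{Gon}, and \cite{Elk}
for the symmetries of $X_0(63)$. Listing the divisor classes of a genus $2$ curve
is the method of \cite{BN}, and counting CM points in isogeny graphs is done in
\cite{NN}. Our contribution is a choice of quotients for which these elementary
ideas settle all fifteen levels.

\subsection*{Results Used}
We take the following from the literature.
\begin{itemize}
\item For $N$ in \eqref{eqn:levels} the group $J_0(N)(\Q)$ is finite
\cite[Theorem 3.1]{DEHMZ}. We apply this only to quotient curves.
\item For these $N$, and for $N=26$, every rational point of $X_0(N)$ is a cusp
\cite{Maz,Ken}. The curve $X_0(63)$ is not hyperelliptic \cite{Ogg}.
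\item Tabulated data: coefficients and Atkin--Lehner signs of newforms, torsion
orders and one modular degree \cite{Cre,LMFDB}; the first coefficients of nine
Hauptmoduln \cite{CN}; and the classical formulae for the $X_0(n)$ of genus $0$
\cite{Mai}.
\end{itemize}
Throughout, $X=X_0(N)$, the Atkin--Lehner group is $W$, and $\eta_d=\eta(d\tau)$.
Elliptic curves and their newforms carry Cremona's labels.

\section{Equations for Eleven of the Curves}\label{sec:models}

\begin{lemma}\label{lem:models}
Let $N$, $f_1$, $f_2$ be as in Table~\ref{tab:models}. Then
$\Q(X)=\Q(t,\sqrt{f_1},\sqrt{f_2})$, except that for $N=42$ one must also adjoin
$\sqrt{t(t-4)}$.
\end{lemma}

\begin{proof}
Suppose $N\le 56$. Then $X/W$ has genus $0$, with a Hauptmodul
$t=q^{-1}+c_0+c_1q+\cdots$ equal to the series $N\mathrm{A}$ of \cite{CN} plus a
constant. Each form $\phi_i$ in the table spans an eigenspace of $W$ in $S_2(N)$.
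The quotient of $X$ by the kernel of its character is therefore a genus $1$ double
cover of the $t$-line, unramified at infinity. So $y=-(q\,dt/dq)/\phi_i$ satisfies
$y^2=f_i(t)$ for a monic squarefree quartic $f_i$, and five terms of $y$ determine
$f_i$. For example, when $N=38$ we have $\phi_1=q-2q^2-2q^3-2q^4+3q^5+\cdots$ and
\[
y=q^{-2}+2q^{-1}+4+10q+14q^2+\cdots=t^2+2t+2q-4q^2+\cdots,
\]
whence $f_1=(t^2+2t)^2+4t$. The two characters generate the dual of $W$ unless
$N=42$. In that case the newform 42a supplies a third character, and the quartic
$(t-1)(t-4)(t^2+3t+4)$.

It is classical that $X_0(64)$ is the curve $x^4+y^4=z^4$. The function
$t=(x^2+y^2+z^2)/(xy)$ satisfies $(x\pm y)^2/z^2=(t^2\pm4t+2)/(t^2-2)$.

For $N=72$ put
\[
s=\frac{\eta_{12}\eta_{18}^3}{\eta_6\eta_{36}^3},\qquad
y=\frac{\eta_{12}^4\eta_{18}^2}{\eta_6^2\eta_{36}^4},\qquad
z=\frac{\eta_6^2\eta_{18}^2}{\eta_{36}^4}.
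\]
The linear relations among the Hauptmoduln of $X_0(6)$ give $y^2=s^3+1$ and
$z^2=s(s^3-8)$. The function $s$ is a Hauptmodul of $X_0(18)$ evaluated at
$2\tau$, so it has degree $4$ and $\Q(X)=\Q(s,y,z)$. Take $t=y/(s+1)$,
$\sqrt{f_1}=z/(s+1)$ and $\sqrt{f_2}=2s-1-t^2$.
\end{proof}

Put $f_3=f_1f_2/\gcd(f_1,f_2)^2$, and let $C_i$ be the curve $y^2=f_i(t)$. The
points of $X$ above $t=\infty$ are rational. For $N\ne42$ there are four points
above a finite value $\T$, or two if $f_1(\T)f_2(\T)=0$, and their field of
definition is generated by $\T$ and the three numbers $\sqrt{f_i(\T)}$.

\section{Quadratic Points on a Curve $y^2=f(t)$}

Let $f\in\Q[t]$ be a monic squarefree quartic, and let $g_0$ be the monic
quadratic with $\deg(f-g_0^2)\le1$. Call $g=g_0+c$, where $c\in\Q$,
\emph{admissible} if $c=0$ or if the parabola $y=g(t)$ passes through an affine
rational point of $y^2=f(t)$.

\begin{lemma}\label{lem:key}
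Let $\T$ have minimal polynomial $F=t^2+at+b$ over $\Q$. Then $f(\T)$ is a square
in $\Q(\T)$ if and only if
\[
f=g^2-4hk,\qquad F=g+h+k
\]
for some admissible $g$ and some $h,k\in\Q[t]$ of degree at most $1$. In that case
$f(\T)=(h-k)(\T)^2$.
\end{lemma}

\begin{proof}
The two identities imply $f\equiv(h-k)^2 \pmod F$. Conversely, if $f(\T)$ is a
square, choose a monic quadratic $G\in\Q[t]$ with $G(\T)^2=f(\T)$. Then
$f=G^2-4hF$ with $\deg h\le1$. The identities hold with $g=G-2h$ and $k=F-g-h$. As
$\deg(f-g^2)\le2$, we have $g=g_0+c$. If $c\ne0$ then $hk$ has degree $2$, so $h$
has a rational root $r$, and $g(r)^2=f(r)$.
\end{proof}

The polynomial $g$ determines the product $hk$, and hence imposes one condition on
the sum $L=h+k=F-g$. Write $L'$ for the coefficient of $t$ in $L$. The condition
is as follows, where $r\ne s$.
\begin{equation}\label{eqn:conics}
\begin{array}{c|c|c|c|c}
hk & \kappa(t-r)(t-s) & \kappa(t-r) & \kappa(t-r)^2 & \kappa\\ \hline
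\text{condition} & L(r)L(s)=-\kappa(r-s)^2 & L'\cdot L(r)=\kappa & L(r)=0 & L'=0
\end{array}
\end{equation}
The first two conditions are conics in the $(a,b)$-plane and the last two are
lines. In the last two cases $h$ and $k$ are proportional, and so
\begin{equation}\label{eqn:line}
f(\T)/(\T-r)^2,\ \text{respectively}\ f(\T),\ \text{is the square of a rational
number.}
\end{equation}

\section{Rational Points on the Quotients}

We need a standard consequence of finiteness.

\begin{lemma}\label{lem:red}
Let $C/\Q$ be a curve of positive genus with good reduction at $p$, whose Jacobian
$J$ has $J(\Q)$ finite.
\begin{enumerate}
\item[(i)] If $p$ is odd, reduction is injective on $J(\Q)$ and on $C(\Q)$.
\item[(ii)] Let $C$ be hyperelliptic of genus at least $2$, with involution
$\iota$. For any $p$, the rational points not fixed by $\iota$ inject into the
$\F_p$-points not fixed by $\iota$.
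\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of reduction on $J(\Q)$ is a finite subgroup of the formal group over
$\mathbb{Z}_p$. It is thus trivial for odd $p$, and killed by $2$ for $p=2$. This
gives (i). In (ii), distinct rational points $Q$, $Q'$ with the same reduction
satisfy $2Q\sim2Q'$, so both are fixed by $\iota$. This applies in particular to
$Q'=\iota Q$.
\end{proof}

\begin{lemma}\label{lem:rational}
Table~\ref{tab:rational} gives the $t$-coordinates of all affine rational points
on the $C_i$.
\end{lemma}

\begin{proof}
Suppose $C_i$ has genus $1$. Where the table shows a prime $p$, the listed points
and the two points at infinity together number $\#C_i(\F_p)$. Otherwise it shows
the label of $C_i$; the curves 21a4, 45a1, 15a8, 27a3, 54b1, 24a4 have $4$, $2$,
$4$, $3$, $3$, $4$ rational points.

The remaining curves are the $C_3$ for $N=38$, $44$, $51$, $54$, $55$, $56$, $72$,
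and we use Lemma~\ref{lem:red}(ii). All rational roots of $f_3$ are listed. For
$N\ne55$, the polynomial $f_3$ is squarefree modulo the stated prime $p$, and on
$\F_p$ it takes non-zero square values only at reductions of listed values. For
$N=55$, the substitution $y=2v+t^2(t^2-3t-3)$ gives a model with smooth reduction
\[
v^2+t^2(t^2+t+1)v=t^4+t(t+1)(t^2+t+1)^2
\]
at $2$. Its only affine $\F_2$-point is $(0,0)$, which is fixed by $\iota$.
\end{proof}

\section{Proof of Main Theorem}

Let $P$ be a quadratic point of $X$ and let $K=\Q(P)$. We first find all such
points, and then their $j$-invariants.

\subsection{Eleven levels: $t(P)$ rational}
Let $N$ be as in Table~\ref{tab:models}, and suppose $\T=t(P)\in\Q$. Each
$f_i(\T)$ is a rational number that is a square in $K$, and $f_1f_2f_3$ is a square
in $\Q[t]$. Hence some $f_i(\T)$ is a square in $\Q$. For $N\ne42$ this places $\T$
in Table~\ref{tab:rational}. Evaluating the $f_i$ there gives the entries of
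Table~\ref{tab:points} with rational $t$, some rational points, and two further
pairs for each of $(N,\T)=(45,-1)$, $(64,0)$, $(72,0)$. These further pairs are
defined over $\Q(\sqrt{-3})$, $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ respectively.

For $N=42$ we argue in the same way with the three quartics
\[
f_1,\qquad (t-1)(t-4)(t^2+3t+4),\qquad t(t+3)(t-1)(t-4).
\]
The last two define curves with eight points over $\F_5$, and with eight rational
points above $t=\infty,0,1,4,-2$ and $t=\infty,0,1,4,-3,\frac12$ respectively. At
$\T=1,4,-2,-3,\frac12$ the values of $(f_1,f_2,t(t-4))$ are, up to squares,
\[
(2,0,-3),\quad(14,6,0),\quad(-1,3,3),\quad(0,3,21),\quad(161,-23,-7),
\]
so these fibres contain no quadratic point. At $\T=0$ the ratios of $f_1$ and
$f_2$ to $t(t-4)$ are $-3$ and $1$. This gives two pairs over $\Q(\sqrt{-3})$.

\subsection{Eleven levels: $t(P)$ irrational}
Now let $\T=t(P)$ have minimal polynomial $F=t^2+at+b$, so that $K=\Q(\T)$.
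Lemma~\ref{lem:rational} gives the admissible $g$ for $f_1$ and $f_2$, and
\eqref{eqn:conics} turns them into the conditions of Table~\ref{tab:conics}. The
point $(a,b)$ satisfies one condition from $f_1$ and one from $f_2$.

Take $N=38$ as an illustration. For $f_1$ only $g=t^2+2t$ is admissible, with
$hk=-t$, so $(a-2)b=-1$. For $f_2$ we have $g=t^2-t-4$ with $hk=4(t+1)$, or
$g=t^2-t$ with $hk=2t(t+1)$. Substituting $a=2-1/b$ in the two resulting conics
gives $3b^3-2b^2+2b-1=0$ or $b^2-3b+3=0$. Neither has a rational root.

At the other levels, elimination leads to equations of degree at most $2$, with
four exceptions:
\[
\begin{array}{ll}
N=42:\ n^4-4n^3+2n^2-8n-8=0\ \ (n=3/b),\quad & N=44:\ (a+3)(a^2+3a+4)=0,\\[2pt]
N=51:\ 2a^3-7a^2+7a-3=0, & N=56:\ (a-2)(a^2-2a+2)=0.
\end{array}
\]
The equations on the left have no rational root. The last column of
Table~\ref{tab:conics} records all rational solutions. We discard $(2,1)$ for
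$N=56$ and $(0,0)$ for $N=64$, where $F$ is reducible, and examine the rest.

\smallskip\noindent\emph{Isolated solutions with $K$ real.}
For $N=34$ each $F$ has a root in $(0,1)$. For $N=64$ each $F$ has a root in
$[-2,2]$. At every point of these intervals some $f_i$ is negative, so $X$ has no
real point above them. The solutions $(3,\frac12)$, $(-1,-\frac12)$,
$(-3,-\frac{16}3)$ for $N=42$, $45$, $55$ fail too, as
$f_1(\T)=-\frac74$, $-\frac{63}4$, $-\frac{131}9$.

\smallskip\noindent\emph{Isolated solutions with $K$ imaginary.}
For $N=42$ and $F=t^2+3t+4$, the norm of $\T(\T-4)$ is $128$, which is not a
square. For $N=45$ and $F=t^2-t+1$ we have $f_3(\T)=-48\T$. This is not a square
in $K$, since $-48$ is one and the primitive sixth root of unity $\T$ is not. By
Lemma~\ref{lem:key}, the solution for $N=44$ gives four pairs over $\Q(\sqrt{-7})$,
and that for $N=54$ gives four pairs over $\Q(\sqrt{-3})$.

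\smallskip\noindent\emph{The line $b=a+1$ for $N=56$.}
Here $a=-(\T^2+1)/(\T+1)$, and
\[
f_1(\T)/(\T+1)^2=a^2-8,\qquad f_2(\T)/(\T+1)^2=(a-1)^2-4.
\]
The line meets the conics rationally only at $a=1$ and $a=-\frac12$. Both have
$K=\Q(\sqrt{-7})$, and they fail because $-4$ and $-\frac{31}4$ are not squares in
$K$. For any other $a$, both displayed quantities are rational squares by
\eqref{eqn:line}. The genus $1$ curve $u^2=a^2-8$, $v^2=(a-1)^2-4$ is a quotient of
$X$ with six points over $\F_3$. Its rational points are therefore the four at
infinity and the two with $a=3$. So $F=t^2+3t+4$, which gives two pairs over
$\Q(\sqrt{-7})$.

\smallskip\noindent\emph{The line $a=0$ for $N=72$.}
Here $b=-\T^2$, $f_1(\T)=b^2-2b-3$ and $f_2(\T)=b^2-6b-3$. The curve on which both
are squares is a genus $1$ quotient of $X$ with six points over $\F_5$. Its rational
points are the four at infinity and the two with $b=-1$, where $F$ is reducible. By
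\eqref{eqn:line}, $(0,b)$ must lie on one of the conics, so $b=1$, $-3$ or $3$. Then
$f_2(\T)=-8$, $24$ or $-12$, which is a square in $\Q(\sqrt{-b})$ only for $b=3$.
This gives two pairs over $\Q(\sqrt{-3})$.

\smallskip
For $N=45$, $54$, $64$, $72$, the pairs found over the field of the quadratic cusps
are exactly as many as the cuspidal pairs, so they are cuspidal. The remaining pairs
are those in Table~\ref{tab:points}. From now on $P$ is not a cusp.

\subsection{The curve $X_0(81)$}
Put $v=\eta_3/\eta_{27}$ and $x=\eta_9^4/(\eta_3\eta_{27})^2$. The level $9$ identity
$s^3+9s^2+27s=(\eta_3/\eta_9)^{12}$, where $s=(\eta_1/\eta_9)^3$, gives
\[
x^3=v^3+9+27/v^3
\]
on replacing $\tau$ by $3\tau$. As $v^3$ has degree $9$ on $X$, we have
$\Q(X)=\Q(x,v)$. With $y=v^3-27/v^3$ we obtain the genus $2$ quotient
$C:y^2=x^6-18x^3-27$. The differentials
\[
-(x\pm\sqrt3)\,dx/y=(q\pm\sqrt3q^2+q^4\mp\sqrt3q^5+2q^7+\cdots)\,dq/q
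\]
are the newforms of level $81$. Thus the Jacobian of $C$ has $33$ points over $\F_5$
and $36$ over $\F_7$, and so at most three rational points.

On a genus $2$ curve, each non-canonical class of degree $2$ contains just one
effective divisor. Here $2\infty_+$ and $2\infty_-$ account for both rational
non-canonical classes. Hence the image of $P+P^\sigma$ is a fibre of $x$. At $P$ we
therefore have $x\in\Q$ and $y^\sigma=-y$. It follows that $(vv^\sigma)^3=27$, so
$vv^\sigma=3$, and $r=v+3/v$ is rational. The curve $x^3=r^3-9r+9$ is 27a3 and has
three rational points, with $r=\infty$, $1$, $2$. So $v^2-v+3=0$ or $v^2-2v+3=0$,
and each equation gives one pair.

\subsection{The curve $X_0(63)$}
Put $h=(\eta_3/\eta_{21})^4$ and $\zeta=e^{2\pi i/3}$. The substitution
$\tau\mapsto3\tau$ conjugates $\Gamma_0(63)$ to $\pm\Gamma(3)\cap\Gamma_0(7)$, so
over $\C$ the curve $X$ is an $A_4$-cover of the $h$-line. The function
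$j(3\tau)=(h^2+13h+49)(h^2+245h+2401)^3/h^7$ is a cube in $\Q(X_0(9))$. Hence
$x=(h+13+49/h)^{1/3}=q^{-1}+\cdots$ lies in $\Q(X)$, and the quotient of $X$ by the
four-group is
\[
C:\ y^2=(x^3+1)(x^3-27),\qquad y=h-49/h.
\]

The genera are $5$ and $2$, so $X\to C$ is unramified. It is obtained over $\C$ by
adjoining square roots of three monic quadratic factors $A_0$, $A_1$, $A_2$ of the
sextic, whose classes form a subgroup of order $4$ in the $2$-torsion of the
Jacobian. The $A_i$ are permuted by $x\mapsto\zeta x$, up to scalars, and by complex
conjugation. Either they are pairwise coprime or they have just three roots in all.
In the second case $\C(x,\sqrt{A_0},\sqrt{A_1})$ would have genus $0$ and $X$ would
be hyperelliptic. So they are coprime, and the symmetries force
$A_i=(x+\zeta^i)(x-3\zeta^i)$. The functions
\[
u=\sqrt{A_0},\quad z=\sqrt{A_1}\sqrt{A_2},\quad v=\sqrt{A_1}+\sqrt{A_2},\quad
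w=(\sqrt{A_1}-\sqrt{A_2})/\sqrt{-3}
\]
have rational $q$-expansions. With $S=2x^2+2x+3$ they satisfy
\[
u^2=x^2-2x-3,\quad z^2=(x^2-x+1)(x^2+3x+9),\quad v^2=S+2z,\quad -3w^2=S-2z.
\]

This time $-(x\pm\sqrt3)\,dx/y$ are the two irrational newforms of level $63$, with
$a_5=\mp2\sqrt3$ and $a_{11}=\pm2\sqrt3$. So the Jacobian of $C$ has at most
$\gcd(24,132)=12$ rational points. Eleven non-canonical effective rational divisors
of degree $2$ are visible. Seven are sums of the rational points $\infty_\pm$,
$(-1,0)$, $(3,0)$. Two are the sums of Weierstrass points with $x^2-x+1=0$ and
$x^2+3x+9=0$. Two are given by $S=0$, $y=\pm(x^3-7x-6)$.

Suppose $x(P)$ is irrational. Then it is a root of one of these three quadratics. In
the first two cases $u^2$ has norm $21$ or $189$. In the third, $K=\Q(\sqrt{-5})$ and
$u^2=3x^2$. All are impossible, so $x(P)$ is rational.

If $z(P)$ were irrational, the norm $S^2-4z^2=-3(2x-3)^2$ of $v^2$ would be a square.
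Then $x=\frac32$ and $z=\pm\frac{21}4$, a contradiction. So $(x,z)$ is a rational
point on a genus $1$ quotient with eight points over $\F_5$. Its rational points have
$x=\infty$, $0$, $-2$, $\frac32$. At the last two values $u^2=5$ or $-\frac{15}4$,
while one of $v^2$, $w^2$ is $21$ or $-7$, so there is no quadratic point. Above
$x=0$ lie four pairs over $\Q(\sqrt{-3})$.

\subsection{The curve $X_0(52)$}
Since $X_0(4)\cong X(2)$ over $\Q$, we may view $X$ as classifying elliptic curves
with a basis of the $2$-torsion and a $13$-isogeny. The group $S_3$ then acts over
$\Q$ and commutes with $w=w_{13}$. The quotient by $S_3$ is $X_0(13)$, and the
quotient by a transposition is $X_0(26)$. On $X_0(13)$ there is a Hauptmodul $h$ with
$h\circ w=13/h$ and
\[
j=(h^2+5h+13)\,U(h)^3/h,\qquad j-1728=(h^2+6h+13)\,V(h)^2/h,
\]
where $U,V\in\Q[h]$ are prime to the respective quadratics. The quotient by $A_3$ is
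obtained by adjoining $\sqrt{j-1728}$. It is the curve 52a1,
\[
E:\ y^2=h(h^2+6h+13),\qquad E(\Q)=\{O,T\},\quad T=(0,0).
\]
Transpositions act on $E$ as $-1$. The involution $w$ fixes the newform 52a, so it
acts as translation by $T$. The image $Q$ of $P$ satisfies $Q^\sigma=-Q$ or
$Q^\sigma=T-Q$. Hence $P^\sigma=gP$ or $P^\sigma=gwP$ for some transposition $g$. The
first case would give a non-cuspidal rational point on $X_0(26)$. So $P$ lies above
a rational point of $Y=X/\langle gw\rangle$.

The $A_3$-invariant cusp forms are the multiples of 52a. Therefore $S_3$ acts by its
two-dimensional irreducible representation on each of the old spaces of 26a and 26b,
where $w$ is a scalar. Also $gw$ negates 52a. So the Jacobian of $Y$ is isogenous to
$\mathrm{26a}\times\mathrm{26b}$. These have $a_3=1$ and $-3$, giving
$\#Y(\Q)\le\#Y(\F_3)=6$.

We exhibit six points. The six rational cusps of $X$ give three. Above each root of
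$h^2+6h+13$ lie three points, one fixed by each transposition. They form three pairs
over $\Q(\sqrt{-1})$, and the pair fixed by $g$ gives a rational point of $Y$. Above
each root of $h^2+5h+13$ lie two points, fixed by $A_3$, with $y=\pm h$. They form two
pairs over $\Q(\sqrt{-3})$. The lines $y=\pm h$ pass through $T$, so both pairs give
rational points of $Y$. Thus $P$ belongs to one of these five pairs.

\subsection{The curve $X_0(75)$}
The functions $h=\eta_1/\eta_{25}$ and $k=\eta_3/\eta_{75}$ generate $\Q(X)$. They are
exchanged by $w_3$, and sent to $5/h$ and $5/k$ by $w_{25}$. Thus
\begin{align*}
\xi&=(h+k)^2/(hk)=q^{-2}+q^{-1}+4+2q+5q^2+\cdots,\\
B&=h+k+5/h+5/k=q^{-3}+q^{-1}-2+\cdots,\\
A&=hk+25/(hk)=q^{-4}-q^{-3}-q^{-2}-q^{-1}+1+\cdots
\end{align*}
are functions on $E=X/W$ whose only pole is the image $O$ of $\infty$. The expansions
give $A=\xi^2-10\xi+5-3B$. As $B^2=\xi(A+10)$, we obtain
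\[
E:\ (2B+3\xi)^2=\xi(\xi-4)(4\xi-15).
\]
The cover $X\to E$ is the compositum of two double covers. The first is given by
$k/h-h/k=\sqrt{\xi(\xi-4)}$, or equivalently by $\sqrt{4\xi-15}$, and is an isogeny.
The second is given by $\sqrt{A^2-100}$. Since $\#E(\F_7)=8$, the rational points of
$E$ are $O$ and the following seven. Below each we give the square classes that define
the two fibres.
\[
\begin{array}{c|ccccccc}
(\xi,B)&(0,0)&(3,-3)&(3,-6)&(\frac{15}4,-\frac{45}8)&(5,-5)&(5,-10)&(4,-6)\\ \hline
\text{first cover}&-15&-3&-3&-15&5&5&1\\
\text{second cover}&-3&-51&-6&-111&-3&0&-11
\end{array}
\]
Above $E(\Q)$ we find just one pair over $\Q(\sqrt5)$ and two over $\Q(\sqrt{-11})$.
It remains to show that the image $Q$ of $P$ on $E$ is rational.

The curve 75a1 has trivial Mordell--Weil group, modular degree $6$ and newform
$q+2q^2+\cdots$. Let $\varphi$ be its parametrization, and $x$ the pull-back of its
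$x$-coordinate. Triviality of the group gives $\varphi(P^\sigma)=-\varphi(P)$, and
$\varphi\circ w=\pm\varphi$ for $w\in W$. So $x$ is a function of degree $3$ on $E$,
and $x(Q)\in\mathbb{P}^1(\Q)$. Up to a rational factor,
$x=q^{-2}-2q^{-1}+\cdots$. Besides its double pole at $O$ it has a simple pole, which
is rational. All poles of $x$ on $X$ have even order, so this simple pole is a branch
point, and must be $(5,-10)$. By Riemann--Roch, $x$ is a rational linear combination
of $1$, $\xi$ and $(B+5)/(\xi-5)$. Comparing expansions, we conclude that
\[
\psi=\xi-3(B+5)/(\xi-5)
\]
takes a value in $\mathbb{P}^1(\Q)$ at $Q$.

Suppose $Q$ is irrational. Then $\xi(Q)\ne5$, and the formula for $\psi$ shows that
$\xi(Q)$ is irrational. The sum $Q+Q^\sigma$ is thus non-zero. It lifts to a rational
point on the first cover, so it is the point $(4,-6)$ of order $2$. Hence $Q$ lies on
a line $B=\lambda(\xi-4)-6$ with $\lambda\in\Q$, and
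$\xi(4\xi-15)=(2\lambda+3)^2(\xi-4)$. So $\delta=\xi-5$ has norm
$(1-\lambda)(\lambda+4)\ne0$. But $\psi=\delta+3(1-\lambda)/\delta+5-3\lambda$ is
rational only if this norm is $3(1-\lambda)$. Therefore $\lambda=-1$ and
$\xi=2\pm\sqrt3$. Now $\xi(\xi-4)=-1$ is not a square in $K=\Q(\sqrt3)$, a
contradiction.

\subsection{The $j$-invariants}
We now know how many non-cuspidal points there are over each quadratic field. To
identify the CM rows of Table~\ref{tab:points} it is enough to construct that many CM
points.

Take a cyclic $N$-isogeny between curves whose endomorphism rings are orders of class
number one in $K$, one containing the other. By the theory of complex multiplication it
defines a point of $X(K)$, and this point is not rational. We count such isogenies
prime by prime. When $K$ is $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ or $\Q(\sqrt{-7})$, we allow
the maximal order and the order of conductor $\ell$, where $\ell=3$ for $N=63$ and
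$\ell=2$ otherwise. The factor $\ell^e$ of $N$ contributes the non-backtracking paths of
length $e$ in the top two levels of the $\ell$-isogeny volcano, up to automorphisms. The
numbers of paths starting at the maximal and the non-maximal order are as follows.
\[
\begin{array}{c|cc|ccc|cc}
K&\multicolumn{2}{c|}{\Q(\sqrt{-1})}&\multicolumn{3}{c|}{\Q(\sqrt{-3})}&
\multicolumn{2}{c}{\Q(\sqrt{-7})}\\
\ell^e&2&4&2&4&9&4&8,\,64\\ \hline
\text{paths}&(2,1)&(1,2)&(1,1)&(0,2)&(1,3)&(4,2)&(4,4)
\end{array}
\]
In the rows concerned, every other prime factor of $N$ either splits in $K$ and
contributes a factor $2$, or ramifies, divides $N$ once, and contributes a factor $1$.
This yields all CM rows with $K$ imaginary. For $N=51$ and $75$ the order of discriminant
$-N$ has class number two. Its element $\sqrt{-N}$ gives a pair over $\Q(j)$, which is
$\Q(\sqrt{17})$ or $\Q(\sqrt5)$ respectively.

Four fibres of $t$ remain. Put $h_n=(\eta_1/\eta_n)^{24/(n-1)}$ and $m=3+27/h_9$, so that
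\begin{equation}\label{eqn:j}
j=\frac{(h_2+256)^3}{h_2^2}=\frac{(h_5^2+250h_5+3125)^3}{h_5^5}
=\frac{m^3(m^3-24)^3}{m^3-27}.
\end{equation}
For $N=34$ let $\alpha=(\eta_1\eta_{17}/\eta_2\eta_{34})^4$ and
$\beta=(\eta_2\eta_{17}/\eta_1\eta_{34})^3$. Then
\[
\alpha+16/\alpha=(t+2)(t-3)^2-8,\qquad \beta+1/\beta=t^2+3t,\qquad h_2=\alpha^3/\beta^4.
\]
For $N=55$ let $\alpha=\eta_1\eta_{11}/\eta_5\eta_{55}$ and
$\beta=(\eta_5\eta_{11}/\eta_1\eta_{55})^3$. Then
\[
\alpha+5/\alpha=t^2-3t-3,\qquad \beta+1/\beta=t(t^2-t-2)^2-2,\qquad h_5=\alpha^3/\beta.
\]
For $N=45$ let $\alpha=\eta_1\eta_5/\eta_9\eta_{45}$. Then
\[
\alpha+9/\alpha=t^2-t-5,\qquad h_9+\alpha^3/h_9=\alpha(\alpha+3)(t+2).
\]
In each identity involving $t$, both sides are functions on $X/W$ (in the last, on
$X/w_5$) with no pole except at the image of $\infty$. So the identity follows by
comparing $q$-expansions as far as the constant term. Solving these quadratic equations
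at the four values of $t$ gives the values of $h_n$ in Table~\ref{tab:points}. The
resulting $j$-invariants are not integral at $2$, so the curves have no complex
multiplication. They are $\Q$-curves, since $t(P)\in\Q$ means that $P^\sigma\in WP$. This
completes the proof. \qed

\section{Tables}

In Table~\ref{tab:models}, $\phi_d^\pm$ stands for $\phi(q)\pm d\,\phi(q^d)$. In
Table~\ref{tab:conics}, semicolons separate alternative conditions. In
Table~\ref{tab:points} the field is $\Q(\sqrt d)$, a bracketed number counts the pairs
with that $j$-invariant, and a non-CM pair is given by the value of $h_n$ at one of its
points, from which \eqref{eqn:j} gives $j$.

\begin{table}[!htbp]
\caption{Models}\label{tab:models}
\small\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|c|cc|l|l}
N&c_0,c_1,c_2,c_3&\phi_1&\phi_2&f_1&f_2\\ \hline
34&0,3,2,5&\mathrm{17a}_2^-&\mathrm{17a}_2^+&(t^2+3t+2)(t^2+3t-2)&(t^2-5t+2)(t^2+3t-2)\\
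38&0,2,2,5&\mathrm{19a}_2^-&\mathrm{38b}&(t^2+2t)^2+4t&(t^2-t-4)^2-16(t+1)\\
42&0,2,2,3&\mathrm{21a}_2^-&\mathrm{14a}_3^-&t(t+3)(t^2+3t+4)&t(t-1)(t^2+3t+4)\\
44&2,1,2,4&\mathrm{44a}&\mathrm{11a}_4^-&(t^2-4t)^2-16t&(t^2-2t+2)^2+4(t-1)\\
45&0,2,1,3&\mathrm{45a}&\mathrm{15a}_3^-&(t^2-t+1)(t^2-t-11)&(t^2-t+1)(t^2+3t+1)\\
51&0,1,2,2&\mathrm{51a}&\mathrm{17a}_3^-&(t^2-4)^2-12(t+2)&(t^2+t+1)^2-4t\\
54&1,1,1,3&\mathrm{27a}_2^-&\mathrm{54b}&t^4+4t&(t^2-3t)^2-8t\\
55&1,2,1,1&\mathrm{55a}&\mathrm{11a}_5^-&(t^2-3t-3)^2-20&(t^2-2)^2-4(t+1)\\
56&0,1,2,1&\mathrm{56a}&\mathrm{14a}_4^-&(t^2-3)^2-16(t+1)&t(t-1)(t^2+3t+4)\\
64&&&&(t^2-2)(t^2+4t+2)&(t^2-2)(t^2-4t+2)\\
72&&&&t^4+2t^2-3&t^4+6t^2-3
\end{array}$
\end{table}

\begin{table}[!htbp]
\caption{Values of $t$ at affine rational points}\label{tab:rational}
\small\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|ll|ll|ll}
N&C_1&&C_2&&C_3&\\ \hline
34&-1,-2&p=3&\frac12&p=3&0,-1,-2&p=3\\
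38&0&p=5&0,-1&p=3&\text{none}&p=5\\
42&0,-3&\mathrm{21a4}&0,\pm1&p=5&\text{not used}&\\
44&0&p=3&0,1&p=3&0&p=5\\
45&\text{none}&\mathrm{45a1}&0&\mathrm{15a8}&-1,-3,-\frac52&p=7\\
51&-2&p=5&0&p=7&-2&p=7\\
54&0&\mathrm{27a3}&0&\mathrm{54b1}&\text{none}&p=5\\
55&\frac32&p=3&0,-1&p=3&0&p=2\\
56&-1&p=3&0,\pm1&p=5&0,\pm1&p=3\\
64&-1&p=3&1&p=3&0&p=3\\
72&\pm1&\mathrm{24a4}&\pm1&p=5&0,\pm1&p=5
\end{array}$
\end{table}

\begin{table}[!htbp]
\caption{Lines and conics}\label{tab:conics}
\footnotesize\renewcommand{\arraystretch}{1.3}
$\begin{array}{c|l|l|l}
N&\text{from }f_1&\text{from }f_2&\text{common rational }(a,b)\\ \hline
34&a=3;&a=-1;\ a+2b=0;&(3,-\frac32),\ (3,-2),\\
&(b-a+1)(b-2a+4)=-1&a+2b=-1&(1,-1),\ (\frac{11}{15},-\frac{13}{15})\\ \hline
38&(a-2)b=-1&(a+1)(b-a+3)=4;&\text{none}\\
&&b(a-b+1)=2&\\ \hline
42&a=3;\ b(b-3a+9)=9&b=a+1;\ (a-1)b=1;&(3,\frac12),\ (3,4)\\
&&(a+b+1)(b-a+3)=4&\\ \hline
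44&(a+4)b=4&(a+2)(a+b)=-1;&(-3,4)\\
&&b(a+b+2)=1&\\ \hline
45&a=-1&b=1;\ (a-1)(b+1)=-1&(-1,1),\ (-1,-\frac12)\\ \hline
51&a(b-2a+4)=3&b=-1;\ (a-1)(b-1)=1&\text{none}\\ \hline
54&ab=-1&(a+3)b=2&(-1,1)\\ \hline
55&a=-3;\ 3a+2b=1;&a(b-a+2)=1;&(-3,-\frac{16}3)\\
&3a+2b=-10&b(a-b)=1&\\ \hline
56&b=a+1;\ a(b-a+3)=4&\text{as for }N=42&(2,1),\text{ the line }b=a+1\\ \hline
64&a=2;\ b=a;\ b=a-2&a=-2;\ b=-a;\ b=-a-2&(\pm2,-2),\ (\pm2,-4),\\
&&&(\pm1,-1),\ (0,-2),\ (0,0)\\ \hline
72&a=0;\ (b+1)^2-a^2=4&a=0;\ (b-1)^2-a^2=4;&\text{the line }a=0\\
&&(b+3)^2-a^2=12&
\end{array}$
\end{table}

\begin{table}[!htbp]
\caption{The non-cuspidal quadratic points}\label{tab:points}
\footnotesize\renewcommand{\arraystretch}{1.3}
$\begin{array}{c|l|r|c|l|l}
N&\text{fibre}&d&\text{pairs}&j\text{-invariant}&\text{CM by}\\ \hline
34&t=0,-2&-1&3&1728\ [2],\ 287496\ [1]&-4,\,-16\\
&t=-1&-2&1&8000&-8\\
&t=\frac12&-15&2&h_2=\omega^7/2,\ \omega^{23}/2^{17};\ \ \omega=\frac{1+\sqrt d}2&\text{none}\\ \hline
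38&t=-1&-3&2&0\ [1],\ 54000\ [1]&-3,\,-12\\
&t=0&-2&1&8000&-8\\ \hline
42&t=0&-3&2&0\ [1],\ 54000\ [1]&-3,\,-12\\ \hline
44&(t-1)(t^2-3t+4)=0&-7&6&-3375\ [4],\ 16581375\ [2]&-7,\,-28\\ \hline
45&t=0&-11&2&-32768&-11\\
&t=-3&13&2&h_9=\frac{-11+\sqrt d}2,\ \frac{-41+11\sqrt d}2&\text{none}\\
&t=-\frac52&-39&2&h_9=\frac{9+3\sqrt d}4,\ \frac{-261+33\sqrt d}{64}&\text{none}\\ \hline
51&t=0&-2&2&8000&-8\\
&t=-2&17&1&-2770550784\pm671956992\sqrt d&-51\\ \hline
52&h^2+6h+13=0&-1&3&1728\ [1],\ 287496\ [2]&-4,\,-16\\
&h^2+5h+13=0&-3&2&54000&-12\\ \hline
54&t=0&-2&1&8000&-8\\ \hline
55&t=0&-11&1&-32768&-11\\
&t=-1&-19&2&-884736&-19\\
&t=\frac32&-159&2&h_5=\gamma,\ 125/\gamma;\ \ \gamma=-11+5\sqrt d&\text{none}\\ \hline
56&f_2(t)=0&-7&4&-3375\ [2],\ 16581375\ [2]&-7,\,-28\\ \hline
63&x=0&-3&4&0\ [1],\ -12288000\ [3]&-3,\,-27\\ \hline
64&t=\pm1&-7&4&-3375\ [2],\ 16581375\ [2]&-7,\,-28\\ \hline
72&&&0&&\\ \hline
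75&(\xi,B)=(5,-10)&5&1&-327201914880\pm146329141248\sqrt d&-75\\
&(\xi,B)=(4,-6)&-11&2&-32768&-11\\ \hline
81&(r,x)=(2,-1)&-2&1&8000&-8\\
&(r,x)=(1,1)&-11&1&-32768&-11
\end{array}$
\end{table}

\clearpage
\end{document}
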